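\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cV}{\mathcal V}
\newcommand{\PB}{\mathbf P(B)}
\newcommand{\ID}{\mathbf{ID}(B)}
\newcommand{\IA}{\mathbf{IA}_0(B)}
\newcommand{\LL}{\mathbf L(B)}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Operator-valued monotone convolution]{The Bercovici--Pata theorem for unbounded operator-valued monotone convolution}
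\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare Boolean and monotone convolution powers of unbounded laws over a unital $C^*$-algebra $B$. The Boolean powers converge if and only if the monotone powers converge at two incommensurable times. A single time is enough when the limit is centered or bounded, and the strict domains of attraction of the two convolutions coincide. For general limits, a single time is enough only when $B=\C$. We also show that Khintchine's theorem for monotone convolution powers holds exactly when $B$ is finite-dimensional.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to settle the Bercovici--Pata problem for monotone convolution over a unital $C^*$-algebra $B$, with no boundedness assumption on the laws. We write $\PB$ for the set of $B$-valued laws and $\Rightarrow$ for convergence in this set. Both are defined in Section~\ref{sec:pre} through the reciprocal Cauchy transform $F_\mu=\id+V_\mu$. For $B=\C$ they reduce to probability measures on $\R$ and weak convergence. The monotone and Boolean convolutions are given by
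\[
F_{\mu\rhd\nu}=F_\mu\circ F_\nu,\qquad V_{\mu\uplus\nu}=V_\mu+V_\nu .
\]
For $\nu\in\PB$, the flow of the vector field $V_\nu$ consists of the transforms of a monotone convolution semigroup $(\Lambda_t(\nu))_{t\ge0}$. The map $\Lambda_1$ is the Bercovici--Pata map. The problem is whether, for $\mu_n\in\PB$ and positive integers $k_n\to\infty$,
\begin{equation}\label{eq:BP}
\mu_n^{\uplus k_n}\text{ converges}\quad\Longleftrightarrow\quad \mu_n^{\rhd k_n}\text{ converges}.
\end{equation}

For $B=\C$, Bercovici and Pata \cite{BP99} matched the limit theorems for classical, free and Boolean powers of arbitrary probability measures. Anshelevich and Williams \cite{AW14} added monotone powers. Soong and Hasebe \cite{SH26} recently filled a gap in that work and showed that every limit of monotone powers is infinitely divisible. Together with Belinschi's embedding theorem \cite{Bel05}, these results give \eqref{eq:BP} for $B=\C$.

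For general $B$, the Boolean and free limit theorems were matched by Belinschi, Popa and Vinnikov \cite{BPV12}. The work closest to ours is that of Anshelevich and Williams \cite{AW16}, who included monotone convolution and embedded infinitely divisible laws in semigroups. These limit theorems, like those of Jekel and Liu \cite{JL20}, concern bounded laws and rely on moments. To our knowledge, the unbounded case of \eqref{eq:BP} has remained open for every $B\ne\C$.

Our first result gives the correspondence for arbitrary laws. It uses the monotone powers at more than one time; for example, $T=\{1,1/\sqrt2\}$ is admissible.

\begin{theorem}\label{thm:times}
Let $1\in T\subset(0,1]$, and suppose that $T$ is not contained in $q^{-1}\N$ for any $q\in\N$. For $\mu_n\in\PB$ and $k_n\to\infty$, the following are equivalent.
\begin{enumerate}[label=\rm(\arabic*)]
\item $\mu_n^{\uplus k_n}$ converges.
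\item $\mu_n^{\rhd\lfloor tk_n\rfloor}$ converges for every $t\in T$.
\end{enumerate}
If $\nu$ is the limit in {\rm(1)}, then $\mu_n^{\rhd\lfloor tk_n\rfloor}\Rightarrow\Lambda_t(\nu)$ for all $t\in(0,1]$.
\end{theorem}

For normalized sums of identically distributed variables, the extra times come for free. Let $D_c$ denote dilation by $c>0$. The next corollary says that the Boolean and monotone strict domains of attraction coincide over every $B$; see \cite{Wan12,AW14} for $B=\C$.

\begin{corollary}\label{cor:domain}
Let $\lambda\in\PB$ and $c_n>0$. Then $D_{c_n}(\lambda^{\uplus n})$ converges if and only if $D_{c_n}(\lambda^{\rhd n})$ converges.
\end{corollary}

Call $\mu$ \emph{centered} if $\|V_\mu(iy)\|\to0$ as $y\to+\infty$. This holds, for instance, for laws with mean zero and finite variance. Call $\mu$ \emph{bounded} if it is the law of a bounded self-adjoint operator. Our second result establishes \eqref{eq:BP} for such limits. Nothing is assumed about the laws $\mu_n$.

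\begin{theorem}\label{thm:one}
Suppose that $k_n\to\infty$ and $\mu_n^{\rhd k_n}\Rightarrow\mu$, where $\mu$ is centered or bounded. Then there is a unique $\nu\in\PB$ with $\Lambda_1(\nu)=\mu$, and $\mu_n^{\uplus k_n}\Rightarrow\nu$.
\end{theorem}

Without a hypothesis on the limit, \eqref{eq:BP} is false, and the condition on $T$ in Theorem~\ref{thm:times} cannot be weakened.

\begin{theorem}\label{thm:fail}
Let $B\neq\C$ and $q\in\N$. There are distinct $\nu^+,\nu^-\in\PB$ with $\Lambda_{1/q}(\nu^+)=\Lambda_{1/q}(\nu^-)$. There are also $\mu_n\in\PB$ such that $\mu_n^{\rhd\lfloor tn\rfloor}$ converges for every $t\in q^{-1}\N\cap(0,1]$, while $\mu_n^{\uplus n}$ diverges.
\end{theorem}

Thus $\Lambda_1$ is injective only in the scalar case. A failure of \eqref{eq:BP} occurs even for a limit with finite variance; see Remark~\ref{rem:var}.

We finally turn to the limit laws themselves. Put $\LL:=\Lambda_1(\PB)$. Let $\ID$ be the set of laws having an $n$th monotone convolution root for every $n$, and let $\IA$ be the set of limits of sequences $\mu_n^{\rhd k_n}$ with $k_n\to\infty$. Clearly
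\begin{equation}\label{eq:incl}
\LL\subset\ID\subset\IA .
\end{equation}
By Theorem~\ref{thm:one}, the three classes have the same centered elements and the same bounded elements. The equality $\ID=\IA$ is the analogue of Khintchine's theorem, proved for $B=\C$ in \cite{SH26}.

\begin{theorem}\label{thm:khin}
The class $\IA$ is the closure of $\LL$. If $\dim B<\infty$, then the three classes in \eqref{eq:incl} coincide. If $\dim B=\infty$, then some law in $\IA$ has no monotone square root.
\end{theorem}

Our starting point is the key idea of \cite{SH26}: apply the Schwarz--Pick lemma to $F_\mu-\id$ at consecutive points of an orbit, and conclude that all steps of the orbit are comparable. We adapt it to operators in Lemma~\ref{lem:orbit}. In \cite{SH26} the argument then ends by compactness, which is unavailable in infinite dimensions. In its place we prove that two vector fields with the same time-one map are exponentially close far from the boundary, and we combine this with a uniqueness theorem in one complex variable.

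Section~\ref{sec:pre} contains the definitions and the basic estimates. Theorem~\ref{thm:times} and its corollary are proved in Section~\ref{sec:times}, and Theorem~\ref{thm:one} in Section~\ref{sec:one}. Sections~\ref{sec:fail} and~\ref{sec:khin} treat Theorems~\ref{thm:fail} and~\ref{thm:khin}.

\section{Preliminaries}\label{sec:pre}

For $m\in\N$, let $\HH_m$ be the set of $z\in M_m(B)$ such that $\Im z$ is positive and invertible. Write $\ell(z)$ for the minimum of the spectrum of $\Im z$. We identify complex numbers with multiples of the unit. For $R\ge1$ we use the closed convex sets
\[
K_{m,R}:=\{z\in\HH_m:\ \|z\|\le R,\ \ell(z)\ge1/R\}.
\]
Convergence of functions on $(\HH_m)_m$ always means uniform convergence in norm on each $K_{m,R}$.

A \emph{Pick function} is a family of analytic maps $V\colon\HH_m\to M_m(B)$, $m\in\N$, such that $\Im V\ge0$ and
\[
zS=Sw\quad\Longrightarrow\quad V(z)S=SV(w)
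\]
for every scalar rectangular matrix $S$. In particular, $V$ respects direct sums and scalar similarities. Limits of Pick functions are Pick functions. Let $\cV$ be the set of Pick functions with $\|V(iy)\|/y\to0$ as $y\to+\infty$. A subset of $\cV$ is \emph{tight} if this convergence is uniform over it.

A \emph{$B$-valued law} $\mu$ is specified by a function $V_\mu\in\cV$. We put $F_\mu:=\id+V_\mu$, and $\mu_n\Rightarrow\mu$ means $V_{\mu_n}\to V_\mu$. Dilations are given by $V_{D_c\mu}(z)=cV_\mu(z/c)$, and they commute with both convolutions. The law with $V_\mu=0$ is denoted by $\delta_0$.

For $B=\C$ this is the usual analytic description of probability measures \cite{BV93}. If $X$ is a self-adjoint element of a $C^*$-algebra with a conditional expectation $E$ onto $B$, then
\begin{equation}\label{eq:cauchy}
F_\mu(z)=\bigl(E[(z-X)^{-1}]\bigr)^{-1}
\end{equation}
defines a law, where $E$ acts entrywise. These are the bounded laws. For them, $\rhd$ and $\uplus$ describe sums of monotonically and Boolean independent variables; see \cite{Pop08,BPV12,AW16}. The same formula is used for unbounded $X$, and the growth condition in $\cV$ then says that $iyE[(iy-X)^{-1}]\to1$ in norm.

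We often use that $\|x\|\le2\sup_\varphi|\varphi(x)|$, where $\varphi$ runs over the states. The following is a form of the noncommutative Schwarz--Pick lemma; compare \cite{Bel17}.

\begin{lemma}\label{lem:SP}
Let $V$ be a Pick function, $z,w\in\HH_m$, and $\varphi$ a state on $M_m(B)$. Then
\[
|\varphi(V(z)-V(w))|^2\le\frac{\|z-w\|^2}{\ell(z)\ell(w)}\,\varphi(\Im V(z))\,\varphi(\Im V(w)).
\]
\end{lemma}

\begin{proof}
Let $t>0$ satisfy $t^2\|z-w\|^2<4\ell(z)\ell(w)$. The matrix $Z$ below belongs to $\HH_{2m}$ and is similar to $z\oplus w$ by a scalar matrix, so
\[
Z=\begin{pmatrix}z&t(z-w)\\0&w\end{pmatrix},\qquad
V(Z)=\begin{pmatrix}V(z)&t(V(z)-V(w))\\0&V(w)\end{pmatrix}.
\]
Applying $\varphi$ to the four blocks of $\Im V(Z)$ gives a positive $2\times2$ matrix. Its determinant is nonnegative, and we optimize over $t$.
\end{proof}

\begin{lemma}\label{lem:harnack}
Let $V$ be a Pick function.
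\begin{enumerate}[label=\rm(\arabic*)]
\item $\|V(z)\|\le2\bigl(2+\frac{\|z-w\|^2}{\ell(z)\ell(w)}\bigr)\|V(w)\|$ for $z,w\in\HH_m$.
\item On $K_{m,R}$, both the supremum and the Lipschitz constant of $V$ are at most $C_R\|V(i)\|$, where $C_R$ depends only on $R$.
\item If $\|z-iy\|\le y/2$, then $\|V(z)\|\le5\|V(iy)\|$.
\item If $y'\ge y$, then $\|V(iy')\|/y'\le4\|V(iy)\|/y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=|\varphi(V(z))|$, $b=|\varphi(V(w))|$ and $\delta^2=\|z-w\|^2/(\ell(z)\ell(w))$. Lemma~\ref{lem:SP} gives $a\le b+\delta\sqrt{ab}$, whence $a\le(2+\delta^2)b$. This proves (1). Parts (3) and (4) are special cases of (1), and (2) follows from (1) and Lemma~\ref{lem:SP}.
\end{proof}

Since $V_{\mu\rhd\nu}=V_\nu+V_\mu\circ F_\nu$, part (3) shows that $\mu\rhd\nu$ is a law. Part (2) shows that $\rhd$ is jointly continuous, and part (4) shows that convergent sequences in $\PB$ are tight. By (1) and (2), a tight family is uniformly bounded and uniformly Lipschitz on each $K_{m,R}$. A tight sequence that is uniformly Cauchy on each $K_{m,R}$ has a limit in $\cV$.

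We also need the convergence of Euler's method. This is the Chernoff product formula, whose use for monotone convolution goes back to \cite{AW14}.

\begin{lemma}\label{lem:flow}
Each $V\in\cV$ has a unique flow $(\Phi^V_t)_{t\ge0}$, with $\partial_t\Phi^V_t=V\circ\Phi^V_t$ and $\Phi_0^V=\id$. It is a composition semigroup, and $\Phi^V_t-\id\in\cV$. If $\mathcal S\subset\cV$ is tight, then so is the family of all
\[
\Phi_t^V-\id,\qquad(\id+V/k)^{\circ\lfloor tk\rfloor}-\id\qquad(V\in\mathcal S,\ t\in[0,1],\ k\in\N).
\]
Moreover, for every $R$ there are $R'$ and $C$ such that, for $V,W\in\mathcal S$, $t\in[0,1]$, $k\in\N$ and $z\in K_{m,R}$,
\begin{align}
\|(\id+V/k)^{\circ\lfloor tk\rfloor}(z)-\Phi^V_t(z)\|&\le C/k,\label{eq:euler}\\
\|\Phi^V_t(z)-z-tV(z)\|&\le Ct^2,\label{eq:taylor}\\
\|\Phi^V_t(z)-\Phi^W_t(z)\|&\le C\sup\nolimits_{K_{m,R'}}\|V-W\|.\label{eq:gronwall}
\end{align}
\end{lemma}

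\begin{proof}
For $t\in[0,1]$ and $j=\lfloor tk\rfloor$, consider the Euler polygon
\[
P_{k,t}:=(\id+(t-j/k)V)\circ(\id+V/k)^{\circ j}.
\]
Choose $Y$ such that $\|V(iy)\|\le y/10$ for $y\ge Y$ and $V\in\mathcal S$. Induction on $j$, using Lemma~\ref{lem:harnack}(3), gives
\begin{equation}\label{eq:polygon}
\|P_{k,t}(iy)-iy\|\le5t\|V(iy)\|\le y/2,\qquad y\ge Y.
\end{equation}
Since $P_{k,t}-\id$ is a Pick function, Lemma~\ref{lem:harnack}(1) shows that $P_{k,t}(K_{m,R})\subset K_{m,R'}$, with $R'$ depending only on $R$ and $Y$.

Let $M$ and $L$ be a common bound and a common Lipschitz constant for $\mathcal S$ on $K_{m,R'}$. For $z\in K_{m,R}$, away from the corners of the polygon,
\[
\|\partial_tP_{k,t}(z)-V(P_{k,t}(z))\|\le LM/k .
\]
By Gronwall's inequality, the polygons converge at rate $1/k$ to a solution with values in $K_{m,R'}$. This yields \eqref{eq:euler} and \eqref{eq:taylor}, and another application of Gronwall's inequality yields \eqref{eq:gronwall}. The limit $\Phi_t^V-\id$ is a Pick function, and tightness follows from \eqref{eq:polygon}. Solutions are unique because $V$ is locally Lipschitz. This gives the semigroup law and the extension to all $t\ge0$.
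\end{proof}

The law $\Lambda_t(\nu)$ is defined by $F_{\Lambda_t(\nu)}=\Phi_t^{V_\nu}$. By \eqref{eq:taylor},
\begin{equation}\label{eq:roots}
\Lambda_{1/n}(\nu)^{\uplus n}\Rightarrow\nu,\qquad\text{while}\qquad\Lambda_{1/n}(\nu)^{\rhd n}=\Lambda_1(\nu).
\end{equation}

\section{Convergence at several times}\label{sec:times}

The next lemma is the operator version of \cite[Section~3, Step~1]{SH26}. The scalar proof adds up the imaginary parts of the steps. A sum of norms of positive operators is not controlled by the norm of their sum, so we carry out the summation inside a fixed state.

\begin{lemma}\label{lem:orbit}
Let $V$ be a Pick function, $F=\id+V$, $k\in\N$ and $z\in\HH_m$. If $\|F^{\circ k}(z)-z\|\le\ell(z)/6$, then
\[
k\|V(z)\|\le2\|F^{\circ k}(z)-z\|.
\]
\end{lemma}

\begin{proof}
Put $z_j=F^{\circ j}(z)$, $d_j=z_{j+1}-z_j=V(z_j)$ and $D=\max_{0\le j<k}\|d_j\|$. We have $\ell(z_j)\ge\ell(z)$. For a state $\varphi$ and $0\le j\le k-2$, Lemma~\ref{lem:SP} gives
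\[
|\varphi(d_{j+1}-d_j)|\le\frac{D}{\ell(z)}\cdot\frac{\varphi(\Im d_j)+\varphi(\Im d_{j+1})}2 .
\]
Summing, we obtain for $0\le j<k$
\[
|\varphi(d_j-d_0)|\le\frac D{\ell(z)}\,\varphi\bigl(\Im(z_k-z)\bigr)\le\frac D6 .
\]
Hence $\|d_j-d_0\|\le D/3$. It follows that $D\le\frac32\|d_0\|$, and then that $\|d_j-d_0\|\le\frac12\|d_0\|$. Therefore $\|\sum_{j<k}d_j\|\ge\frac k2\|d_0\|$.
\end{proof}

We now prove Theorem~\ref{thm:times}. From here on we write
\[
V_n:=k_nV_{\mu_n}=V_{\mu_n^{\uplus k_n}},\qquad\Phi_{n,t}:=\Phi^{V_n}_t,
\]
so that $F_{\mu_n}=\id+V_n/k_n$. If (1) holds, then $\{V_n\}$ is tight, and \eqref{eq:euler} and \eqref{eq:gronwall} give $\mu_n^{\rhd\lfloor tk_n\rfloor}\Rightarrow\Lambda_t(\nu)$ for all $t\in(0,1]$. Conversely, assume (2).

\step{Step 1: The family $\{V_n\}$ is tight.}
This step uses only the convergence of $\mu_n^{\rhd k_n}$. That sequence is tight, so there is $Y\ge1$ such that Lemma~\ref{lem:orbit} applies at $z=iy$ for all $y\ge Y$ and all $n$. Thus
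\begin{equation}\label{eq:apriori}
\|V_n(iy)\|\le2\|V_{\mu_n^{\rhd k_n}}(iy)\|,\qquad y\ge Y,
\end{equation}
which proves tightness. In particular $\mu_n\Rightarrow\delta_0$, and \eqref{eq:euler} gives
\begin{equation}\label{eq:accompany}
F_{\mu_n}^{\circ\lfloor tk_n\rfloor}-\Phi_{n,t}\longrightarrow0,\qquad t\in[0,1].
\end{equation}
Let $T'$ be the set of $t\in(0,1]$ for which $\Phi_{n,t}$ converges as $n\to\infty$. By (2) and \eqref{eq:accompany}, it contains $T$.

\step{Step 2: If $s,s'\in T'$ and $s<s'$, then $u:=s'-s\in T'$.}
Fix $m$ and $R$. By Lemmas~\ref{lem:flow} and~\ref{lem:harnack}(3), we can choose $y\ge16R$ such that
\[
\|\Phi_{n,t}(z)-z\|\le y/8\qquad(\|z-iy\|\le y/2,\ t\in[0,1],\ n\in\N).
\]
By Cauchy's estimate, $\Phi_{n,s}-\id$ is $\frac12$-Lipschitz on the ball $\|z-iy\|\le y/4$. Suppose that $\|z-iy\|\le y/8$. The points $w=\Phi_{n,u}(z)$ and $w'=\Phi_{n',u}(z)$ lie in that ball, so
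\begin{align*}
\tfrac12\|w-w'\|&\le\|\Phi_{n,s}(w)-\Phi_{n,s}(w')\|\\
&\le\|\Phi_{n,s'}(z)-\Phi_{n',s'}(z)\|+\|\Phi_{n',s}(w')-\Phi_{n,s}(w')\|.
\end{align*}
Thus $\Phi_{n,u}$ is uniformly Cauchy on the ball $\|z-iy\|\le y/8$.

Now let $z\in K_{m,R}$ and put $\Delta(\zeta)=\Phi_{n,u}(z+\zeta)-\Phi_{n',u}(z+\zeta)$. On the rectangle $|\Re\zeta|<y$, $-1/(2R)<\Im\zeta<2y$, this function is bounded independently of $z,n,n'$. On the disc $|\zeta-iy|\le y/16$ it tends to zero as $n,n'\to\infty$, uniformly in $z$ and $\zeta$. The two-constants theorem, applied to the subharmonic function $\log\|\Delta\|$, shows that $\Delta(0)\to0$ uniformly in $z$. Hence $u\in T'$.

\step{Step 3: The sequence $V_n$ converges.}
Suppose that $s_0:=\inf T'>0$. By Step~2, distinct elements of $T'$ differ by at least $s_0$, so $s_0\in T'$. Repeated subtraction shows that every element of $T'$, including $1$, is an integer multiple of $s_0$. This contradicts the hypothesis on $T$. Hence $T'$ contains arbitrarily small numbers $t$. For these, \eqref{eq:taylor} gives
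\[
\limsup_{n,n'\to\infty}\ \sup_{K_{m,R}}\|V_n-V_{n'}\|\le2Ct .
\]
So $V_n$ is Cauchy, and its limit belongs to $\cV$ by Step~1. This proves Theorem~\ref{thm:times}.

\begin{proof}[Proof of Corollary~\ref{cor:domain}]
Put $\mu_n=D_{c_n}\lambda$ and $k_n=n$. One implication is contained in Theorem~\ref{thm:times}. For the other, let $\mu_n^{\rhd n}\Rightarrow\mu$. If $\mu=\delta_0$, then $V_n\to0$ by \eqref{eq:apriori} and Lemma~\ref{lem:harnack}(1). We may therefore assume that $V_\mu(i)\ne0$.

Fix $k\in\N$, and for $n\ge k$ set $n'=\lfloor n/k\rfloor$ and $r_n=c_n/c_{n'}$. The laws
\[
\lambda_n:=\mu_n^{\rhd n'}=D_{r_n}(\mu_{n'}^{\rhd n'})
\]
form a tight family, by Step~1 and Lemma~\ref{lem:flow}. Since $\|V_{\lambda_n}(ir_n)\|/r_n\to\|V_\mu(i)\|\neq0$, the sequence $r_n$ is bounded.

Suppose that $r_n\to r$ along a subsequence. Along it, $\lambda_n\Rightarrow D_r\mu$, where $D_0\mu:=\delta_0$; for $r=0$ this follows from the tightness of $\{\mu_{n'}^{\rhd n'}\}$ and Lemma~\ref{lem:harnack}(2). As $\mu_n\Rightarrow\delta_0$ and $0\le n-kn'<k$, we obtain $\mu=D_r(\mu^{\rhd k})$. In particular $r>0$. Two different values of $r$ would make $\|V_\mu(iy)\|/y$ periodic in $\log y$, and hence zero. Thus $r_n$ converges, and so does $\lambda_n$. Theorem~\ref{thm:times} now applies with $T=\{1/k:k\in\N\}$.
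\end{proof}

\section{Convergence at a single time}\label{sec:one}

We first show that the time-one map determines the vector field up to an exponentially small error. The iteration over shrinking balls is modeled on Neishtadt's averaging method \cite{Nei84}.

\begin{lemma}\label{lem:stable}
Let $V,W\in\cV$, $w\in\HH_m$, $0<r<\ell(w)$ and $M>0$. Suppose that
\[
\|V(z)\|\le M,\qquad\|W(z)\|\le M,\qquad\|\Phi^V_1(z)-\Phi^W_1(z)\|\le\epsilon
\]
whenever $\|z-w\|\le r$. Then
\[
\|V(w)-W(w)\|\le2\epsilon+4M\,2^{-r/(7M)} .
\]
\end{lemma}

\begin{proof}
Put $\Delta=V-W$ and $D(s)=\sup_{\|z-w\|\le s}\|\Delta(z)\|$. Let $s+7M\le r$ and $\|z-w\|\le s$, and write $D=D(s+7M)$. For $0\le t\le1$, both trajectories starting at $z$ stay in the closed ball of radius $M$ about $z$. Cauchy's estimate with radius $6M$ shows that, on this ball, $V$ has Lipschitz constant at most $1/6$ and $\Delta$ has Lipschitz constant at most $D/(6M)$.

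The function $g(t)=\Phi^V_t(z)-\Phi^W_t(z)$ satisfies $g(0)=0$ and
\[
g'(t)=V(\Phi^V_t(z))-V(\Phi^W_t(z))+\Delta(\Phi^W_t(z)).
\]
Hence $\|g'\|\le\frac16\|g\|+D$, and so $\|g\|\le\frac65D$ on $[0,1]$. The same identity then gives
\[
\|g'(t)-\Delta(z)\|\le\tfrac15D+\tfrac16D\le\tfrac12D .
\]
Integrating over $[0,1]$ and taking the supremum over $z$, we find
\[
D(s)\le\epsilon+\tfrac12D(s+7M).
\]
Starting from $s=0$, we apply this $\lfloor r/(7M)\rfloor$ times and use $D(r)\le2M$.
\end{proof}

We prove Theorem~\ref{thm:one}. Step~1 of Section~\ref{sec:times} is available, so $\{V_n\}$ is tight, \eqref{eq:apriori} holds, and $\Phi_{n,1}\to F_\mu$. Assume, for a contradiction, that $V_n$ is not uniformly Cauchy on some $K_{m,R}$.

\step{Step 1: Reduction to one variable.}
There are indices $n_j,n_j'\to\infty$, points $b_j+ic_j\in K_{m,R}$ with $b_j,c_j$ self-adjoint, and states $\varphi_j$ such that
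\[
\inf_j\bigl|\varphi_j\bigl((V_{n_j}-V_{n'_j})(b_j+ic_j)\bigr)\bigr|>0 .
\]
Note that $\|b_j\|\le R$ and $1/R\le c_j\le R$. For $\zeta\in\C^+$ define
\[
z_j(\zeta)=b_j+\zeta c_j,\qquad f_j=\varphi_j\circ V_{n_j}\circ z_j,\qquad g_j=\varphi_j\circ V_{n_j'}\circ z_j .
\]
For $\zeta$ in a compact subset of $\C^+$, all the points $z_j(\zeta)$ lie in a single $K_{m,R'}$. By Montel's theorem we may assume that $f_j\to f$ and $g_j\to g$ locally uniformly. Then $f$ and $g$ are scalar Pick functions with $f(i)\ne g(i)$.

\step{Step 2: The difference $f-g$ is exponentially small.}
Let $y\ge Y$, $|\zeta-iy|\le y/2$ and $r=y/(4R)$. If $\|z-z_j(\zeta)\|\le r$, then $\ell(z)\ge y/(4R)$ and $\|z-iy\|\le4Ry$. By Lemma~\ref{lem:harnack}(1) and \eqref{eq:apriori}, for all sufficiently large $n$ and all such $z$,
\[
\|V_n(z)\|\le132R^3\|V_n(iy)\|\le M(y):=132R^3\bigl(2\|V_\mu(iy)\|+1/y\bigr).
\]
Apply Lemma~\ref{lem:stable} to $V_{n_j}$ and $V_{n'_j}$ at $w=z_j(\zeta)$, and let $j\to\infty$. The error $\epsilon$ tends to zero because $\Phi_{n,1}$ converges. With $\kappa=(\log2)/(28R)$, we obtain
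\begin{equation}\label{eq:small}
|f(\zeta)-g(\zeta)|\le4M(y)\exp\Bigl(-\frac{\kappa y}{M(y)}\Bigr),\qquad|\zeta-iy|\le y/2 .
\end{equation}
We also have $|f(iy)|,|g(iy)|\le M(y)$.

\step{Step 3: The centered case.}
Here $M(y)\to0$. The analytic function
\[
u:=\frac12\Bigl(\frac1{g+i}-\frac1{f+i}\Bigr)
\]
satisfies $|u|\le1$ and $|u|\le|f-g|$ on $\C^+$. Use the disc coordinate $\omega=(\zeta-iy)/(\zeta+iy)$. The set $|\omega|\le1/5$ lies in $|\zeta-iy|\le y/2$, so for large $y$ we have $|u|\le\exp(-\kappa y/M(y))$ on it. At $\zeta=i$,
\[
\log\frac1{|\omega|}=\log\frac{y+1}{y-1}\ge\frac2y .
\]
Hadamard's three-circles theorem therefore gives
\[
\log|u(i)|\le-\frac{\kappa y}{M(y)}\cdot\frac{2}{y\log5}\longrightarrow-\infty .
\]
Thus $f(i)=g(i)$, a contradiction.

\step{Step 4: The bounded case.}
Let $\mu$ be the law of a bounded $X$, and put $A=R(R+\|X\|+1)$. By \eqref{eq:cauchy}, $V_\mu(iy)$ is bounded as $y\to+\infty$, and hence so is $M(y)$.

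Let $\mathcal N$ be the set of scalar Pick functions whose Nevanlinna measure is supported in $[-A,A]$. This set is closed under locally uniform limits. By Stieltjes inversion, it contains every Pick function whose imaginary part is dominated by a multiple of that of a member. We claim that $f,g\in\mathcal N$.

For real $x$ with $|x|\ge A$, the operator $b_j+xc_j-X$ is either $\ge1$ or $\le-1$. So $E[(z-X)^{-1}]$ is analytic near $z=b_j+xc_j$, and is self-adjoint and invertible at that point. It follows that $h_j:=\varphi_j\circ V_\mu\circ z_j$ belongs to $\mathcal N$. Passing to a subsequence, we may assume that $h_j\to h\in\mathcal N$.

Fix $t\in(0,1]$. Along a further subsequence, the Pick functions
\[
t^{-1}\varphi_j\circ(\Phi_{n_j,t}-\id)\circ z_j
\]
converge to some $f^{t}$. Since $\Im\Phi_{n,t}(z)$ is nondecreasing in $t$ and $\Phi_{n,1}\to F_\mu$, we have $\Im f^t\le t^{-1}\Im h$. Thus $f^t\in\mathcal N$. By \eqref{eq:taylor}, $f^t\to f$ locally uniformly as $t\to0$, so $f\in\mathcal N$. The same argument applies to $g$.

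As $f(iy)$ and $g(iy)$ are bounded for large $y$, their Nevanlinna representations have no linear term. Hence $f$ and $g$ are analytic at $\infty$. By \eqref{eq:small}, $f(iy)-g(iy)$ decays exponentially, so $f=g$. This is again a contradiction.

\step{Step 5: Conclusion.}
We have shown that $V_n$ converges, that is, $\mu_n^{\uplus k_n}\Rightarrow\nu$ for some $\nu\in\PB$. Theorem~\ref{thm:times} gives $\Lambda_1(\nu)=\mu$. Suppose that also $\Lambda_1(\nu')=\mu$. Apply what has just been proved to the sequence equal to $\Lambda_{1/n}(\nu)$ for even $n$ and to $\Lambda_{1/n}(\nu')$ for odd $n$, with $k_n=n$. By \eqref{eq:roots}, $\nu=\nu'$. This proves Theorem~\ref{thm:one}.

\section{Semigroups with a common skeleton}\label{sec:fail}

Our examples are built from the following functions. Let $\varphi$ be a state on $B$, applied entrywise to matrices, and let $a\in B$ be positive. Let $w$ be a scalar Pick function with $w(iy)/y\to0$. For $z\in\HH_m$, the scalar matrix $\varphi(z)$ has positive definite imaginary part, so the Nevanlinna representation of $w$ gives $\Im w(\varphi(z))\ge0$. Hence
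\[
z\longmapsto w(\varphi(z))\otimes a
\]
belongs to $\cV$. Self-adjoint constants also belong to $\cV$, which is closed under addition.

We prove Theorem~\ref{thm:fail} by a resonance, in the spirit of Speakman's two Markov chains with a common skeleton \cite{Spe67}. Since $B\ne\C$, there is a nonzero positive $a\in B$ which is not invertible, and there is a state $\varphi$ with $\varphi(a)=0$. Define $\nu^\pm$ by
\[
V^\pm(z):=1+\bigl(i\pm e^{2\pi iq\varphi(z)}\bigr)\otimes a .
\]
These laws are distinct. As $\varphi(V^\pm(z))=1$, the flows can be computed explicitly:
\[
\Phi^{V^\pm}_t(z)=z+t+\Bigl(it\pm\frac{e^{2\pi iqt}-1}{2\pi iq}\,e^{2\pi iq\varphi(z)}\Bigr)\otimes a .
\]
They agree for $t\in q^{-1}\N$.

Let $\mu_n=\Lambda_{1/n}(\nu^+)$ for even $n$ and $\mu_n=\Lambda_{1/n}(\nu^-)$ for odd $n$. By \eqref{eq:roots}, $\mu_n^{\uplus n}$ has the two limit points $\nu^+$ and $\nu^-$. By Theorem~\ref{thm:times}, the even and odd subsequences of $\mu_n^{\rhd\lfloor tn\rfloor}$ converge to $\Lambda_t(\nu^+)$ and $\Lambda_t(\nu^-)$. These limits are equal for $t\in q^{-1}\N$, which completes the proof.

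\begin{remark}
The failure is not caused by our analytic definition of laws. Take $B=\C^2$, $\varphi(z_1,z_2)=z_1$ and $a=(0,1)$. Each law above has a transform $(z_1+t,\,z_2+v(z_1))$, where $\id+v=F_\rho$ for a probability measure $\rho$ on $\R$. Let $P$ be the projection of $L^2(\rho)$ onto the constants. Let $B$ act on $\C\oplus L^2(\rho)$ by $z_1\oplus(z_1(1-P)+z_2P)$, and let $E$ be the pair of vector states given by $1\oplus0$ and $0\oplus1$. The resolvent identity shows that this law arises, through \eqref{eq:cauchy}, from the self-adjoint operator $(-t)\oplus X_\rho$, where $X_\rho$ is multiplication by the variable.
\end{remark}

\begin{remark}\label{rem:var}
Finite variance cannot replace the hypotheses of Theorem~\ref{thm:one}. For $B=\C^3$ and $|c|<1$, the function
\[
V^c(z_1,z_2,z_3)=\bigl(1,\ 0,\ -(z_2+i+ce^{2\pi iz_1})^{-1}\bigr)
\]
belongs to $\cV$, because $\|e^{2\pi iz_1}\|\le1$. By the mean value property on the unit circle, its time-one map is
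\[
\bigl(z_1+1,\ z_2,\ z_3-(z_2+i)^{-1}\bigr)
\]
for every $c$. The corresponding law satisfies $V_\mu(iy)=(1,0,0)+O(1/y)$, so it has finite variance.
\end{remark}

\section{Khintchine's theorem}\label{sec:khin}

We prove Theorem~\ref{thm:khin}. If $\mu_n^{\rhd k_n}\Rightarrow\mu$, then $\Lambda_1(\mu_n^{\uplus k_n})\Rightarrow\mu$ by \eqref{eq:accompany}. Conversely, if $\Lambda_1(\nu_n)\Rightarrow\mu$, then $\Lambda_{1/n}(\nu_n)^{\rhd n}\Rightarrow\mu$. So $\IA$ is the closure of $\LL$.

Suppose that $\dim B<\infty$ and $\mu_n^{\rhd k_n}\Rightarrow\mu$. The sets $K_{m,R}$ are compact, and $\{V_n\}$ is tight. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $\mu_n^{\uplus k_n}$ converges to a law $\nu$. Theorem~\ref{thm:times} gives $\mu=\Lambda_1(\nu)$, so the classes in \eqref{eq:incl} coincide.

For the rest of the section, let $\dim B=\infty$.

\step{Step 1: Choice of elements and states.}
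An infinite-dimensional $C^*$-algebra contains a self-adjoint element with infinite spectrum $\Sigma$, so we may regard $C(\Sigma)$ as a unital subalgebra of $B$. Choose distinct points $s_\infty,s',s_0,s_1,s_2,\dots$ of $\Sigma$ with $s_j\to s_\infty$. Then choose functions in $C(\Sigma)$ with values in $[0,1]$ as follows.
\begin{itemize}
\item The functions $a_0,a',a$ have disjoint supports, $a_0(s_0)=a'(s')=1$, and $a=1$ on a neighborhood $N$ of $\{s_\infty,s_1,s_2,\dots\}$.
\item The functions $a_1,a_2,\dots$ have disjoint supports in $N\setminus\{s_\infty\}$, and $a_j(s_j)=1$.
\end{itemize}
Extend the evaluations at $s'$ and at $s_j$, $j\ge0$, to states $\varphi'$ and $\varphi_j$ on $B$. Let $\psi$ be a weak$^*$ cluster point of the sequence $(\varphi_j)$. On $C(\Sigma)$, the state $\psi$ is evaluation at $s_\infty$.

\step{Step 2: Construction of $\mu\in\IA$.}
Consider the scalar Pick functions
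\[
w(\zeta)=i+e^{2\pi i\zeta},\qquad w_j(\zeta)=-\Bigl(\frac\zeta j-\frac1{w(\zeta)}\Bigr)^{-1},\qquad j\ge1 .
\]
We have $w_j\to w$ locally uniformly, and $|w_j(\zeta)|\le5$ for $\Im\zeta\ge1$. For fixed $j$ and $\zeta$, we have $w_j(\zeta+s)\to0$ as $s\to+\infty$. Define $\nu_n$ by
\[
V_{\nu_n}(z)=a_0+i\Bigl(a-\sum_{j=1}^na_j\Bigr)+\sum_{j=1}^nw_j(\varphi_0(z))\otimes a_j-\psi(z)^{-1}\otimes a' .
\]
These functions form a tight subset of $\cV$. They satisfy $\varphi_0(V_{\nu_n}(z))=1$ and $\psi(V_{\nu_n}(z))=i$. Therefore
\[
V_{\Lambda_1(\nu_n)}(z)=a_0+ia+\sum_{j=1}^n\widetilde w_j(\varphi_0(z))\otimes a_j-\int_0^1(\psi(z)+is)^{-1}\d s\otimes a',
\]
where $\widetilde w_j(\zeta)=\int_0^1w_j(\zeta+s)\d s-i$. Since $\int_0^1w(\zeta+s)\d s=i$, we have $\widetilde w_j\to0$ locally uniformly. The $a_j$ have disjoint supports, so the sum converges uniformly on each $K_{m,R}$ as $n\to\infty$. By Lemma~\ref{lem:flow} the laws $\Lambda_1(\nu_n)$ are tight. Hence they converge to a law $\mu\in\IA$.

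For $z\in\HH_1$ and $j\ge1$, the formula above gives
\begin{gather}
\varphi_0(V_\mu(z))=1,\qquad\psi(V_\mu(z))=i,\label{eq:c1}\\
\varphi_j(V_\mu(z))=\int_0^1w_j(\varphi_0(z)+s)\d s,\label{eq:c2}\\
\Im\varphi'(V_\mu(z))=\log|\psi(z)+i|-\log|\psi(z)|.\label{eq:c3}
\end{gather}

\step{Step 3: Two components of a square root.}
Suppose that $\lambda\rhd\lambda=\mu$, and put $U=V_\lambda$. Then
\begin{equation}\label{eq:square}
U+U\circ F_\lambda=V_\mu,\qquad\Im U\ge0 .
\end{equation}
We use the following observation twice. If $p_k\ge0$, $q_k\to0$ and
\begin{equation}\label{eq:alt}
p_k+p_{k+1}=q_k+q_{k+1}\qquad(k\ge0),
\end{equation}
then $p_0=q_0$. Indeed, $p_k\to0$ and $p_k-q_k=(-1)^k(p_0-q_0)$.

By \eqref{eq:c1} and \eqref{eq:square}, the analytic function $\varphi_0\circ U$ is real on $\HH_1$. It is therefore constant, and equal to $1/2$. Fix $z\in\HH_1$, and put $z_k=F_\lambda^{\circ k}(z)$ and $\zeta=\varphi_0(z)$. Then $\varphi_0(z_k)=\zeta+k/2$. By \eqref{eq:c2}, for each $j\ge1$ the relation \eqref{eq:alt} holds with
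\[
p_k=\Im\varphi_j(U(z_k)),\qquad q_k=\int_{k/2}^{(k+1)/2}\Im w_j(\zeta+s)\d s .
\]
Hence $\Im\varphi_j(U(z))=\int_0^{1/2}\Im w_j(\zeta+s)\d s$. Letting $j\to\infty$, we get
\[
\Im\psi(U(z))=\Im\beta(\varphi_0(z)),\qquad\beta(\zeta):=\int_0^{1/2}w(\zeta+s)\d s=\frac i2+\frac i\pi e^{2\pi i\zeta}.
\]
Thus $\psi\circ U-\beta\circ\varphi_0$ is a real constant. This constant is zero by \eqref{eq:c1} and \eqref{eq:square}, since $\beta(\zeta)+\beta(\zeta+\frac12)=i$.

\step{Step 4: A violation of positivity.}
We have $\psi(z_{k+2})=\psi(z_k)+i$. So $\psi(z_k)$ tends to infinity with bounded increments. By \eqref{eq:c3}, the relation \eqref{eq:alt} holds with
\[
p_k=\Im\varphi'(U(z_k)),\qquad q_k=\log|\psi(z_{k+1})|-\log|\psi(z_k)|\longrightarrow0 .
\]
Since $p_0=q_0$ and $p_0\ge0$, it follows that
\[
|\psi(z)+\beta(\varphi_0(z))|\ge|\psi(z)|,\qquad z\in\HH_1 .
\]
Take $z=i+\frac14a_0+xa$ with $x>0$. Then $\psi(z)=x+i$ and $\beta(\varphi_0(z))=\frac i2-\frac1\pi e^{-2\pi}$, so the inequality reads
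\[
\Bigl(x-\frac{e^{-2\pi}}\pi\Bigr)^2+\frac94\ge x^2+1 .
\]
This is false for large $x$. Hence $\mu$ has no square root, and Theorem~\ref{thm:khin} is proved.

\begin{remark}
Since $\mu$ is a limit of laws in $\LL$, Theorem~\ref{thm:khin} also shows that $\ID$ is closed in $\PB$ if and only if $\dim B<\infty$. All our statements refer to the norm convergence fixed in Section~\ref{sec:pre}. We make no claim about the weaker modes of convergence available when $B$ is a von Neumann algebra.
\end{remark}

\section*{Statement on AI use}
This paper, including its proofs, was written by an AI system.

\end{document}
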